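\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Global existence for systems of wave equations with undifferentiated
quadratic terms in four space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

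\noindent{\bf Abstract:}
In four space dimensions, arbitrarily small solutions of $\Box u=u^2$ can blow
up. We study quasilinear systems containing such terms, and give a sign
condition under which small, smooth and compactly supported data produce
global solutions. The model case is $\Box v=w^2$, $\Box w=-vw$. The result
follows from a general criterion, stated in terms of a nonlocal system on the
three-sphere. For two-component systems $\Box u=Q(u)$ with radial data, we
obtain a necessary and sufficient condition for global existence.

\section{Introduction and the main results}

This paper concerns small solutions $u=(u_i)_{1\le i\le N}$ of the system
\begin{equation}\label{eq}
 \Box u=F(u,\pa u,\pa^2u),\qquad (t,x)\in(0,\infty)\times\R^4,
\end{equation}
with
\begin{equation}\label{data}
 u(0,x)=\eps f(x),\quad \pa_tu(0,x)=\eps g(x),\qquad
 f,g\in C_0^\infty(\R^4;\R^N).
\end{equation}
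Here $\Box=\pa_t^2-\Delta_x$, $\pa=(\pa_0,\dots,\pa_4)$, $\pa_0=\pa_t$ and
$\eps>0$. The nonlinearity is smooth and has the form
$$
 F=\sum_{j,l=0}^4\gamma^{jl}(u,\pa u)\pa_j\pa_lu+F_0(u,\pa u),
$$
where $\gamma^{jl}=\gamma^{lj}$ are real symmetric $N\times N$ matrices
vanishing at the origin, and $F_0$ vanishes there to second order. Let
$F^{\rm q}$ be the quadratic part of $F$. Its undifferentiated part and its
{\it reduced form} are
\begin{align*}
 Q(Y)&=F^{\rm q}(Y,0,0),\\
 F^{\rm red}(\omega,Y,Y',Y'')
 &=F^{\rm q}\bigl(Y,(\hat\omega_jY')_j,(\hat\omega_j\hat\omega_lY'')_{j,l}\bigr),
\end{align*}
where $Y,Y',Y''\in\R^N$, $\omega\in\Sph^3$ and $\hat\omega=(1,-\omega)$.

The general theory of nonlinear wave equations has three critical cases, in
which it gives exponentially long existence but not global existence. The
first is that of quadratic derivative terms in three space dimensions. There
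global existence follows from the null condition of Klainerman~\cite{Kla} and
Christodoulou~\cite{Chr}, and also from weaker conditions (see \cite{LR} and
\cite{KMaS}). The second is that of cubic terms in two space dimensions. There
Agemi's sign condition is sufficient for semilinear equations, as was shown by
Hoshiga~\cite{Hos} and Kubo~\cite{Ku}. Katayama, Matsumura and
Sunagawa~\cite{KMS} extended it to systems, and Yu~\cite{Yu} has recently
gone beyond the cubic null condition for a quasilinear equation.

The third case is \eqref{eq} with $Q\ne0$. For single equations,
H\"ormander~\cite{Hor91} proved that the lifespan is at least $\exp(c/\eps)$,
and Li and Zhou~\cite{LZ} improved this to $\exp(c/\eps^2)$ (see also
\cite{LS}). On the other hand, by Yordanov--Zhang~\cite{YZ} and
Zhou~\cite{Zho}, the solution of
\begin{equation}\label{scalar}
 \Box\varphi=\varphi^2,\qquad (t,x)\in(0,\infty)\times\R^4,
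\end{equation}
blows up in finite time whenever its data are compactly supported and
non-negative and $\pa_t\varphi(0)\not\equiv0$. Takamura and
Wakasa~\cite{TW11} showed that the lifespan $\exp(c/\eps^2)$ is optimal for
\eqref{scalar}. Global existence is known when $Q=0$, by \cite{Hor91} for
single equations and by Metcalfe and Morgan~\cite{MM} for systems.

Takamura and Wakasa~\cite{TW14}, \cite{TW16} asked for a counterpart of the
null condition or Agemi's condition in this third case. Their examples are
single equations with additional integral terms. To our knowledge, no such
condition has been found for differential equations with $Q\ne0$. We provide
one here for systems. We begin with a block structure.
\begin{enumerate}
\item[(A)] In suitable linear coordinates
$u=(v,w,z)\in\R^{N_1}\times\R^{N_2}\times\R^{N_3}$, $N_1,N_2,N_3\ge0$, the $v$-
and $w$-components of $Q$ are
$$
 Q_v=B(w),\qquad Q_w=-M(v)w+K(w),
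$$
where $B$ and $K$ are quadratic and the matrix $M(v)$ is linear in $v$.
Moreover there are integers $d_i$, zero for the components of $(v,w)$ and
positive for those of $z$, such that $Q_i$ contains $u_ju_l$ only if
$d_j+d_l\le d_i$.
\end{enumerate}
We write $\widehat Q=(Q_v,Q_w)$, which is a function of $(v,w)$ alone. By
itself (A) does not exclude \eqref{scalar}. The dissipative structure is the
following.
\begin{enumerate}
\item[(D)] $K=0$, $M(v)$ is symmetric, and $v\cdot B(w)=w\cdot M(v)w$.
Furthermore there is $\kappa_0>0$ such that
\begin{equation}\label{sign}
 \int_\R M\bigl(F_v^{\rm red}(\omega,\Phi,\Phi',\Phi'')\bigr)\,dq
 \ \ge\ \kappa_0\Bigl(\int_\R|\Phi_w|^2dq\Bigr)I_{N_2}
\end{equation}
as symmetric matrices, for all $\omega\in\Sph^3$ and
$\Phi=\Phi(q)\in C_0^\infty(\R;\R^N)$.
\end{enumerate}
The condition (D) is void if $N_2=0$. Neither condition restricts the terms of
order three or higher, or the quadratic terms containing a derivative in the
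equations for $w$ and $z$.

\begin{thm}\label{T1}
Assume {\rm(A)} and {\rm(D)}. Let $f,g\in C_0^\infty(\R^4;\R^N)$, with
$(f_w,g_w)\not\equiv0$ if $N_2\ge1$. Then there is $\eps_0>0$ such that
\eqref{eq}--\eqref{data} has a unique solution
$u\in C^\infty([0,\infty)\times\R^4)$ for every $\eps\in(0,\eps_0]$. The
restriction on $(f_w,g_w)$ can be dropped if $F_w$ vanishes whenever
$w\equiv0$.
\end{thm}

We deduce this in Section~\ref{S4} from a criterion which assumes no structure
beyond (A). Let $u^0$ be the free wave with data $(f,g)$, and let
$$
 \cF(q,\omega)=\lim_{t\to\infty}t^{3/2}u^0\bigl(t,(t-q)\omega\bigr)
$$
be its Friedlander radiation field. Put
$$
 m(\omega)=\int_\R F^{\rm red}(\omega,\cF,\pa_q\cF,\pa_q^2\cF)\,dq,\qquad
 \Lambda=(1-\Delta_{\Sph^3})^{1/2}.
$$
From now on $H^k$ stands for $H^k(\Sph^3)$, with the norm
$\|\Lambda^k\cdot\|_{L^2(\Sph^3)}$. The {\it limit system} is
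\begin{equation}\label{limit}
 \Lambda\pa_sc_*=\widehat Q(c_*),\qquad \Lambda c_*(0)=(m_v,m_w),
\end{equation}
for $c_*=(a_*,b_*)(s,\omega)\in\R^{N_1}\times\R^{N_2}$. It is an ordinary
differential equation in the algebra $H^{5/2}$. The criterion reads:
\begin{enumerate}
\item[(S)] The solution of \eqref{limit} exists for all $s\ge0$ and is bounded
in $H^{5/2}$, $b_*\in L^2(0,\infty;H^2)$, and there are $\kappa>0$ and
$s_0\ge0$ such that
$$
 Y\cdot M\bigl(a_*(s,\omega)\bigr)Y\ge\kappa|Y|^2,\qquad
 s\ge s_0,\ \omega\in\Sph^3,\ Y\in\R^{N_2}.
$$
\end{enumerate}

\begin{thm}\label{T2}
Assume {\rm(A)}, let the data satisfy {\rm(S)}, and let $\theta>0$. For all
sufficiently small $\eps$, the problem \eqref{eq}--\eqref{data} has a unique
global smooth solution, and
\begin{gather}
 |u(t,x)|\le C\eps(1+t)^{-3/2}\bigl(1+|t-|x||\bigr)^{\theta-1/2},\label{dec}\\
 \|\pa u(t)\|_{L^2}+\|w(t)\|_{L^2}\le C\eps.\label{wL2}
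\end{gather}
If $N_2\ge1$, then also
\begin{equation}\label{vL2}
 C^{-1}\eps^2\sqrt{\log(2+t)}-C\eps\le\|v(t)\|_{L^2}
 \le C\eps^2\sqrt{\log(2+t)}+C\eps.
\end{equation}
The constant $C$ is independent of $\eps$, $t$ and $x$.
\end{thm}

Free waves with our data are bounded in $L^2$. Thus \eqref{vL2} shows that $v$
develops a slowly decaying tail inside the light cone. This tail acts as a
repulsive potential and damps the tail of $w$, which is its own source.

For radial data, \eqref{limit} reduces to a finite-dimensional system when
$F=Q(u)$. This leads to a complete answer for two components.

\begin{cor}\label{C1}
Let $Q:\R^2\to\R^2$ be any homogeneous quadratic map. The following are
equivalent.
\begin{enumerate}
\item[\rm(i)] For all radial $f,g\in C_0^\infty(\R^4;\R^2)$, the system
$\Box u=Q(u)$ with \eqref{data} has a global smooth solution for all
sufficiently small $\eps$.
\item[\rm(ii)] Every solution of $dY/ds=Q(Y)$ exists for all $s\ge0$.
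\end{enumerate}
\end{cor}

\begin{rem}
The proof shows that the word ``radial'' can be deleted from (i), except
possibly when $Q$ is linearly equivalent to $(w^2,-vw+\delta w^2)$ with
$0<\delta<2$. For this family we verify (S) for radial data only, and we do
not know whether it holds for general data.
\end{rem}

\begin{rem}
We use the scheme of \cite{KMaS} and \cite{KMS} for the a priori estimate:
rough bounds first, then a sharp bound from a Lyapunov function for a profile
equation, and finally slowly growing bounds for derivatives. In those papers
the profile equation is an ordinary differential equation along each outgoing
ray, with a remainder gaining a power of $t$. Ours evolves across the rays, in
the variable $\log(t-|x|)$, and is nonlocal in $\omega$. Part of its remainder
gains no power, and has to be controlled by the dissipation.
\end{rem}

Here are some systems to which Theorem~\ref{T1} applies.

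\begin{ex}[The role of the sign]
Let $M_0$ be an invertible symmetric matrix, and consider
$$
 \Box v=|w|^2,\qquad \Box w=-vM_0w,
$$
with scalar $v$. Small data global existence holds for all $(f,g)$ if and only
if $M_0$ is positive definite. Indeed, in that case (A) and (D) hold for the
unknowns $(v,M_0^{-1/2}w)$. If instead $M_0Y=-\lambda Y$ with $\lambda>0$ and
$|Y|=1$, then $(\lambda^{-1}\varphi,\lambda^{-1/2}\varphi Y)$ is a solution
whenever $\varphi$ solves \eqref{scalar}. For $M_0=I$ the conserved energy is
$\int(|\pa w|^2-\frac12|\pa v|^2+v|w|^2)\,dx$, which is indefinite.

When $M_0$ is positive definite, \eqref{sign} remains true if we add to the
first equation null forms, terms $\pa_j(u_iu_l)$, or non-negative quadratic
forms in $(u,\pa u)$.
\end{ex}

\begin{ex}[Several potentials]
The system
$$
 \Box v_i=\sum_j\beta_{ij}w_j^2,\qquad \Box w_j=-\sum_i\beta_{ij}v_iw_j
$$
satisfies (A) and (D) if $\sum_i\beta_{ij}\beta_{il}>0$ for all $j$ and $l$.
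\end{ex}

\begin{ex}[Triangular systems]
If $Q=(0,\ v^2+vz_1,\ z_1^2+vz_2)$ for $u=(v,z_1,z_2)$, then (A) holds with
$N_2=0$ and $(d_i)=(0,1,2)$, whatever the other terms of $F$ are. The case
$Q=0$ of \cite{Hor91} and \cite{MM}, for one speed and no obstacle,
corresponds to $N_2=N_3=0$.
\end{ex}

\section{Preliminaries}\label{S2}

We translate time so that the data are given at $t=t_0\ge3$ and are supported
in $|x|\le t_0-2$. This does not change $m$. We write
$$
 r=|x|,\quad \omega=x/r,\quad q=t-r,\quad \tau=\sqrt{t^2-r^2},\quad
 W=\tau(t+\tau),
$$
and $\pa_\pm=\pa_t\pm\pa_r$. By finite propagation speed, $u$ and $u^0$ are
supported in $\{q\ge2\}$. There $W$ is comparable to $t^{3/2}q^{1/2}$.
Constants $C$ may depend on $F$, $f$, $g$ and $\theta$, but never on $\eps$ or
on the time $T$ used below.

\subsection{Vector fields and a weighted $L^2$ estimate}

Let $\Gamma$ be the family consisting of $\pa_j$, the rotations
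$\Omega_{jl}=x_j\pa_l-x_l\pa_j$, the boosts $t\pa_j+x_j\pa_t$, and
$S=t\pa_t+r\pa_r$. We have $\Box\Gamma^\alpha=\widetilde\Gamma^\alpha\Box$,
where $\widetilde\Gamma$ has $S+2$ in place of $S$. Set
$|\Psi|_k=\sum_{|\alpha|\le k}|\Gamma^\alpha\Psi|$ and
$\|\Psi(t)\|_k=\bigl\||\Psi(t,\cdot)|_k\bigr\|_{L^2(\R^4)}$.

For smooth $\Psi$ supported in $\{q\ge1\}$, we shall use the
Klainerman--Sobolev inequality and Lindblad's Hardy inequality (see
\cite{Hor97} and \cite{Lin}):
\begin{equation}\label{KS}
 W|\Psi(t,x)|\le C\|\Psi(t)\|_3,\qquad
 \|q^{-1}\Psi(t)\|_{L^2}\le C\|\pa\Psi(t)\|_{L^2}.
\end{equation}
Each $\tau^2\pa_j$ is a combination of the $\Gamma_l$ with coefficients linear
in $(t,x)$. Hence
\begin{equation}\label{gain}
 \pa_j=\frac1q\sum_l\frac{\ell_{jl}(t,x)}{t+r}\,\Gamma_l
\end{equation}
with linear forms $\ell_{jl}$.

We also recall the basic properties of the radiation field (see
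\cite[Section 6.2]{Hor97} and \cite{Fri}). It is smooth, vanishes for
$q\le2$, and all its derivatives are $O(q^{-3/2})$. For any product
$\Omega^I$ of rotations,
\begin{equation}\label{rad}
 t^{3/2}(\pa^\alpha\Omega^Iu^0)\bigl(t,(t-q)\omega\bigr)\to
 \hat\omega^\alpha\pa_q^{|\alpha|}\Omega^I\cF(q,\omega)\qquad(t\to\infty),
\end{equation}
uniformly for bounded $q$. Finally, $\|\pa_q\cF_i\|_{L^2(\R\times\Sph^3)}^2$ is
a positive multiple of the energy of $u_i^0$.

The next lemma is a weighted variant of the $L^2$ estimate of \cite{LZ}. The
divergence terms are handled as in \cite{Hor91}.

\begin{lem}\label{L2est}
Let $0<\nu<1/2$ and $\Box\Psi=\sum_j\pa_jA^j+A$ for $t_0\le t\le T$, where all
functions are smooth and supported in $\{q\ge1\}$. Then
\begin{align*}
 \|q^{-\nu}\Psi(t)\|_{L^2}\le{}&C_\nu\|(\Psi,\pa_t\Psi,A^0)(t_0)\|_{L^2}\\
 &+C_\nu\int_{t_0}^t\Bigl(\sum_j\|A^j(t')\|_{L^2}
 +\frac1{t'}\|(q^{-\nu}r\tau A)(t')\|_{L^2}\Bigr)dt'.
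\end{align*}
\end{lem}

\begin{proof}
Solve $\Box\Psi_j=A^j$ with zero data and subtract $\sum_j\pa_j\Psi_j$, which
is controlled by the energy inequality. What remains has the source $A$ and
the data $(\Psi,\pa_t\Psi-A^0)(t_0)$. The dual of Hardy's inequality is
$\|G\|_{\dot H^{-1}(\R^4)}\le C\|rG\|_{L^2}$, and this takes care of the data.

In Duhamel's formula, the part of $A(t')$ in $\{r<t'/2\}$ produces a wave
supported in $\{q\ge t'/2\}$. Its contribution is therefore at most
$$
 Ct'^{-\nu}\|rA(t')\|_{L^2(r<t'/2)}\le Ct'^{-1}\|(q^{-\nu}r\tau A)(t')\|_{L^2}.
$$
For the other part we use
$$
 \|q^{-\nu}G\|_{L^2(r<t)}\le C\|G\|_{\dot H^\nu(\R^4)},\qquad
 r^{1+\nu}\|G(r\,\cdot)\|_{L^2(\Sph^3)}\le C\|G\|_{\dot H^{1-\nu}(\R^4)}.
$$
By scaling, these reduce to the fractional Hardy inequality and the trace
theorem on the unit ball (see \cite[Chapter 1]{LM}). By the first inequality
and the dual of the second, the contribution of $\{r\ge t'/2\}$ is at most
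$$
 Ct'^{-1-\nu}\int\|A(t',r\,\cdot)\|_{L^2(\Sph^3)}r^3dr
 \le Ct'^{-1-\nu}\|(q^{-\nu}r\tau A)(t')\|_{L^2}
 \Bigl(\int_1^{t'}q^{2\nu-1}dq\Bigr)^{1/2},
$$
since $r/\tau^2\le1/q$. The last factor is $O(t'^\nu)$.
\end{proof}

\subsection{The profile equation}

Inside the light cone we use the coordinates
$$
 \sigma=\log q,\qquad \xi=\frac{x}{t+\tau}=\rho\omega,\qquad 0\le\rho<1.
$$
A computation gives
\begin{equation}\label{coord}
\begin{gathered}
 t=\frac{q(1+\rho^2)}{(1-\rho)^2},\quad r=\frac{2q\rho}{(1-\rho)^2},\quad
 \tau=\frac{q(1+\rho)}{1-\rho},\quad W=\frac{2q^2(1+\rho)}{(1-\rho)^3},\\
 \rho W=r\tau,\qquad \frac{qr^3}{W^2}=\frac{2\rho^3}{(1+\rho)^2},\qquad
 \pa_\rho=\frac Wq\,\pa_+.
\end{gathered}
\end{equation}
In these coordinates
\begin{equation}\label{Lop}
 W^2\Box(W^{-1}\phi)=\cL\phi:=\cD\pa_\sigma\phi-\frac{1-\rho^2}2\Delta_\xi\phi,
 \qquad \cD=2\pa_\rho+\frac3\rho-\frac2{1+\rho}.
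\end{equation}
To see this, put $\vartheta=(1-\rho^2)/2$, so that $W^{-1}=\tau^{-2}\vartheta$
and the unit hyperboloid $\mathbb H$ has the metric $\vartheta^{-2}|d\xi|^2$.
If $\phi=\phi(\xi)$, the covariance of the conformal Laplacian gives
$$
 \Box(W^{-1}\phi)=-\tau^{-4}(\Delta_{\mathbb H}+2)(\vartheta\phi)
 =-\tau^{-4}\vartheta^3\Delta_\xi\phi.
$$
The term $\cD\pa_\sigma$ then comes from \eqref{coord} and the identity
$$
 \Box\bigl(G(q)\Psi\bigr)=G\,\Box\Psi+2G'r^{-3/2}\pa_+(r^{3/2}\Psi).
$$
No second derivative of $G$ occurs here. Hence \eqref{Lop} holds in the sense
of distributions, also across $r=0$, if $\phi$ is only Lipschitz in $\sigma$
with values in smooth functions of $\xi$.

Let $c_\ell$ denote the component of degree $\ell$ in the expansion of a
function $c$ on $\Sph^3$ into spherical harmonics. Then
$\Lambda c=\sum(\ell+1)c_\ell$, and the harmonic extension of $c$ is
$Pc=\sum\rho^\ell c_\ell$. For $c=c(\sigma,\omega)$ we get
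\begin{equation}\label{LP}
 \cL Pc=\cD P\pa_\sigma c,\qquad
 (\cD P\pa_\sigma c)|_{\rho=1}=2\Lambda\pa_\sigma c.
\end{equation}
This is how $\Lambda$ enters \eqref{limit}.

Now fix $T>5$. The region $\{q\ge1,\ t\le T\}$ has the form
$\{0\le\sigma\le\log T,\ \rho\le\rho_T(\sigma)\}$. With $\sigma_T=\log(T/5)$,
it follows from \eqref{coord} that
\begin{equation}\label{rhoT}
 1-\rho_T(\sigma)\le(2e^\sigma/T)^{1/2},\qquad
 \rho_T(\sigma)\ge1/2\iff\sigma\le\sigma_T.
\end{equation}
For a function $G$ on this region, we set
$G^\flat(\sigma,\omega)=G(\sigma,\rho_T(\sigma)\omega)$ if $\sigma\le\sigma_T$
and $G^\flat=0$ otherwise. Thus $G^\flat$ is the trace of $G$ on the outer part
of $\{t=T\}$. For each $\sigma$ we define
\begin{align*}
 \|\phi\|_\cX^2&=\int_0^{\rho_T}\bigl(\rho^3\|\pa_\rho\phi\|_{H^{3/2}}^2
 +\rho\|\phi\|_{H^{3/2}}^2\bigr)d\rho
 +\sup_{\rho\le\rho_T}\rho^2\|\phi\|_{H^2}^2,\\
 \|G\|_\cY^2&=\int_0^{\rho_T}\bigl(\rho^3\|G\|_{H^{3/2}}^2
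 +\mathbf 1_{\{\rho\ge1/4\}}\|\pa_\rho G\|_{H^{3/2}}^2\bigr)d\rho
 +\|G^\flat\|_{H^2}^2.
\end{align*}
Multiplication by an element of $H^2$ is bounded on $H^k$ for $0\le k\le2$.
Therefore
\begin{equation}\label{prod}
 \|\phi_1\phi_2\|_\cY\le C\|\phi_1\|_\cX\|\phi_2\|_\cX.
\end{equation}
The expansion of $Pc$ and the inequality $1-\rho^\ell\le(\ell(1-\rho))^{1/2}$
give
\begin{equation}\label{Pest}
 \|Pc\|_\cX\le C\|c\|_{H^2},\qquad
 \|Pc(\rho\,\cdot)-c\|_{H^2}\le(1-\rho)^{1/2}\|c\|_{H^{5/2}}.
\end{equation}

Sources which vanish at $\rho=1$ are forgotten exponentially fast in $\sigma$.
The precise statement is the following, and its proof is in the appendix.

\begin{lem}\label{decay}
Let $W^{-1}\psi$ be a finite energy function on $\{t\le T\}$ which vanishes
for $q\le1$, and let $\cL\psi=J$. Then, for almost every $\sigma$,
$$
 \|\psi(\sigma)\|_\cX^2\le C\int_0^\sigma e^{-(\sigma-\sigma')/8}
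 \int_0^{\rho_T(\sigma')}
 \frac{\|J(\sigma',\rho\,\cdot)\|_{H^{3/2}}^2}{(1-\rho)^2}\rho^3d\rho\,d\sigma'.
$$
\end{lem}

Let $W^{-1}\phi$ be smooth on $\{t\le T\}$ and vanish for $q\le1$. We define
the {\it profile} $c$ of $\phi$ by
\begin{equation}\label{profile}
 2\Lambda\pa_\sigma c=(\cL\phi)^\flat,\qquad c(0)=0.
\end{equation}

\begin{lem}\label{split}
For $0\le\sigma\le\log T$ we have
$$
 \|(\phi-Pc)(\sigma)\|_\cX^2\le
 C\int_0^\sigma e^{-(\sigma-\sigma')/8}\|\cL\phi(\sigma')\|_\cY^2\,d\sigma'.
$$
\end{lem}

\begin{proof}
Put $G=\cL\phi$. By \eqref{LP}, $J:=\cL(\phi-Pc)=G-G_1$, where
$$
 G_1=\sum_\ell\lambda_\ell(\rho)G^\flat_\ell,\qquad
 \lambda_\ell(\rho)=\frac{2\ell+3-2\rho/(1+\rho)}{2(\ell+1)}\rho^{\ell-1}.
$$
We have $|\lambda_\ell|\le C/\rho$, $\lambda_\ell(1)=1$ and
$\int_{1/4}^1|\lambda_\ell'|^2d\rho\le C(\ell+1)$. It suffices to bound the
inner integral in Lemma~\ref{decay} by $C\|G\|_\cY^2$, since both sides of the
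claim are continuous in $\sigma$. This is clear if $\sigma'>\sigma_T$, and also
for the part $\rho\le1/4$. In the remaining range, write
$J=(G-G^\flat)-(G_1-G^\flat)$. The first difference vanishes at $\rho=\rho_T$
and the second at $\rho=1$. Since $1-\rho\ge\rho_T-\rho$, the one-dimensional
Hardy inequality bounds the integral by
$$
 C\int_{1/4}^{\rho_T}\|\pa_\rho G\|_{H^{3/2}}^2d\rho
 +C\int_{1/4}^1\|\pa_\rho G_1\|_{H^{3/2}}^2d\rho\le C\|G\|_\cY^2.
$$
\end{proof}

\subsection{Perturbations of the limit system}

\begin{lem}\label{stab}
Assume {\rm(A)} and {\rm(S)}. There are $\eta_0>0$ and $C>0$ with the
following property. If $c=(a,b)\in C^1([0,s_1];H^{5/2})$ solves
$\Lambda\pa_sc=\widehat Q(c+\zeta)+h$, and
$$
 \|c(0)-c_*(0)\|_{H^{5/2}}+\|\zeta\|_{L^2(0,s_1;H^2)}+\|h\|_{L^1(0,s_1;H^2)}
 \le\eta\le\eta_0,
$$
then
$\|c-c_*\|_{L^\infty(0,s_1;H^{5/2})}+\|b-b_*\|_{L^2(0,s_1;H^2)}\le C\eta$.
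The constants do not depend on $s_1$.
\end{lem}

\begin{proof}
Let $\jb{\cdot,\cdot}$ be the inner product of $L^2(\Sph^3)$, and put
$(G_1,G_2)_L=\jb{\Lambda^2G_1,\Lambda^2G_2}+L\jb{G_1,G_2}$. Since
$\Lambda^2=1-\Delta_{\Sph^3}$, we have
$$
 \|[\Lambda^2,M(a_*)]G\|_{L^2}
 \le C\|a_*\|_{H^2}\bigl(\|G\|_{L^\infty}+\|\nabla G\|_{L^3}\bigr)
 \le C\|G\|_{H^{7/4}}.
$$
By interpolation we can fix $L$ so large that
$$
 (G,M(a_*)G)_L\ge\Bigl(\frac\kappa2-C\mathbf 1_{\{s\le s_0\}}\Bigr)\|G\|_{H^2}^2.
$$

Let $p=c-c_*$, $\tilde p=p+\zeta$ and $E=(\Lambda p,p)_L$, so that $E$ is
comparable to $\|p\|_{H^{5/2}}^2$. The equations for $p$ are
\begin{align*}
 \Lambda\pa_sp_v&=B(b_*+\tilde p_w)-B(b_*)+h_v,\\
 \Lambda\pa_sp_w&=-M(a_*)\tilde p_w-M(\tilde p_v)(b_*+\tilde p_w)
 +K(b_*+\tilde p_w)-K(b_*)+h_w.
\end{align*}
Write $n_1=\|p_w\|_{H^2}$, $n_2=\|\zeta\|_{H^2}$ and $n_3=\|b_*\|_{H^2}$. As
$H^2$ is an algebra and $n_1\le C\sqrt E$, we obtain
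$$
 \tfrac12E'\le-(p_w,M(a_*)p_w)_L+Cn_1n_2
 +C\sqrt E\,\bigl\{(n_1+n_2)(n_1+n_2+n_3)+\|h\|_{H^2}\bigr\}.
$$
As long as $E$ stays below a small fixed constant, this implies
$$
 E'+\frac\kappa2n_1^2\le C\bigl(n_3^2+\mathbf 1_{\{s\le s_0\}}\bigr)E
 +Cn_2^2+C\|h\|_{H^2}\sqrt E.
$$
The coefficient of $E$ is integrable on $(0,\infty)$ by (S). Gronwall's
inequality gives $\sup E+\int n_1^2\,ds\le C\eta^2$, and for small $\eta_0$ the
smallness of $E$ persists up to $s_1$.
\end{proof}

\section{Proof of the criterion for global existence}\label{S3}

In this section we prove Theorem~\ref{T2}. Put $\mu=(26+\max_id_i)\nu$, and fix
$\nu>0$ so small that
$$
 \mu\le\min\{1/20,\ \theta/3\},\qquad \mu^2\le\nu.
$$
For a smooth solution on $[t_0,T]\times\R^4$, define
\begin{align*}
 \cE(T)=\sup_{t_0\le t\le T}\Bigl(
 &\max_{|\alpha|\le15,\,i}
 \bigl\|r\tau q^{-(|\alpha|+d_i)\nu}\Gamma^\alpha u_i(t)\bigr\|_{L^\infty}\\
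 &+\max_{|\alpha|\le24,\,i}t^{-(1+|\alpha|+d_i)\nu}
 \|q^{-\nu}\Gamma^\alpha u_i(t)\|_{L^2}+\|\pa u(t)\|_{24}\Bigr).
\end{align*}

\begin{prop}\label{apriori}
Assume {\rm(A)} and {\rm(S)}. There are $\eps_1>0$ and $C_*>0$, independent of
$T$, such that $\cE(T)\le\eps^{3/4}$ implies $\cE(T)\le C_*\eps$ whenever
$0<\eps\le\eps_1$.
\end{prop}

The function $\cE$ is continuous and $\cE(t_0)=O(\eps)$. For small $\eps$ the
proposition therefore gives $\cE(T)\le C_*\eps$ throughout the interval of
existence. By \eqref{KS}, $|u|_{21}$ then stays uniformly small. The local
existence and uniqueness theory for symmetric quasilinear systems (see
\cite[Chapter VI]{Hor97}) shows that the solution is global and smooth.

\begin{proof}[Proof of Proposition~\ref{apriori}]
We always take $t_0\le t\le T$ and $\eps$ small, and we write $R=F-Q(u)$.
\medskip

\noindent{\bf Step 1: $L^2$ estimates.}

The hypothesis and \eqref{KS} give
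\begin{equation}\label{hyp}
 \|u(t)\|_{24}+W|u|_{21}\le C\eps^{3/4}t^\mu,\qquad
 r\tau|u|_{15}\le C\eps^{3/4}q^\mu.
\end{equation}
The energy inequality for the symmetric operator
$\Box-\sum\gamma^{jl}\pa_j\pa_l$ now yields
\begin{equation}\label{energy}
 \|\pa u(t)\|_{24}\le C\eps+C\int_{t_0}^t\bigl\||u|_{15}\bigr\|_{L^\infty}
 \bigl(\|u\|_{24}+\|\pa u\|_{24}\bigr)dt'\le C\eps.
\end{equation}

Let $|\alpha|\le24$. By (A), $\widetilde\Gamma^\alpha Q_i(u)$ is a linear
combination of the products
\begin{equation}\label{terms}
 (\Gamma^\beta u_j)(\Gamma^{\beta'}u_l),\qquad
 |\beta|+|\beta'|\le|\alpha|,\quad d_j+d_l\le d_i.
\end{equation}
We estimate the factor of lower order by the first part of $\cE$, and the
other by the second part. This gives
\begin{equation}\label{QL2}
 \|q^{-\nu}r\tau\widetilde\Gamma^\alpha Q_i(u)\|_{L^2}
 \le C\eps^{3/2}t^{(1+|\alpha|+d_i)\nu}.
\end{equation}

Each term of $\widetilde\Gamma^\alpha R$ is a smooth function of $(u,\pa u)$
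times a product of factors $\pa^n\Gamma^\beta u$, where $n\le2$ and the
$|\beta|$ add up to at most $24$. Either there are at least three factors, or
there are two and one of them has $n\ge1$. Write such a term as
$Z\,\pa^n\Gamma^\beta u$, where $|\beta|$ is largest. If $n\ge1$, rewrite it as
$$
 \pa(Z\,\pa^{n-1}\Gamma^\beta u)-(\pa Z)\,\pa^{n-1}\Gamma^\beta u.
$$
The factors in $Z$ have $|\beta|\le12$. Using \eqref{gain} and
$|u|_{15}\le C/q$, we arrive at
$\widetilde\Gamma^\alpha R=\sum_j\pa_jA^j+A$ with
$$
 |A^j|+q|A|\le C|u|_{15}\bigl(|u|_{24}+|\pa u|_{24}\bigr).
$$
Thus $\|A^j\|_{L^2}\le C\eps^{3/2}t^{2\mu-3/2}$. By H\"older's inequality and
\eqref{KS},
$$
 \bigl\|q^{\mu-1}|u|_{24}\bigr\|_{L^2}
 \le C\|\pa u\|_{24}^{1-\mu}\|u\|_{24}^\mu\le C\eps^{3/4}t^{\mu^2},
$$
so that $\|r\tau A\|_{L^2}\le C\eps^{3/2}t^\nu$ by \eqref{hyp}.

The function $\Gamma^\alpha(u-\eps u^0)$ has Cauchy data of size $O(\eps^2)$.
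Lemma~\ref{L2est}, \eqref{QL2} and the bounds for $A^j$ and $A$ imply
\begin{equation}\label{L2imp}
 \|q^{-\nu}\Gamma^\alpha(u_i-\eps u_i^0)(t)\|_{L^2}
 \le C\eps^{3/2}t^{(1+|\alpha|+d_i)\nu}.
\end{equation}
Since $\|u^0(t)\|_{24}\le C$, the last two parts of $\cE(T)$ are at most
$C\eps$.
\medskip

\noindent{\bf Step 2: Pointwise estimates with a loss in $q$ only.}

Let $|\alpha|\le19$, and let $(\Psi,\lambda)$ be either
$(\Gamma^\alpha u,\eps)$ or $(\Gamma^\alpha(u-\eps u^0),\eps^{3/2})$. By
\eqref{L2imp} and \eqref{KS},
$$
 W|\Psi|_2\le C\lambda t^\mu,\qquad W^2|\Box\Psi|\le C\eps^2t^{2\mu}.
$$
For $\rho\ge1/4$, $r$ is comparable to $t$, and hence
$$
 |\pa_-\pa_+(r^{3/2}\Psi)|
 =\bigl|r^{3/2}\Box\Psi+r^{-1/2}(\Delta_{\Sph^3}-\tfrac34)\Psi\bigr|
 \le C\lambda t^{2\mu-3/2}q^{-1}.
$$
Integrating backwards along $t+r={\rm const}$ until we leave the support, we
get $|\pa_+(r^{3/2}\Psi)|\le C\lambda t^{3\mu-3/2}$. (If the segment meets
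$t=t_0$ first, then $t\le2t_0$ and the bound is immediate.) Now use
\eqref{coord}, in particular $t\le2q(1-\rho)^{-2}$, to obtain
\begin{equation}\label{drho}
 |\pa_\rho(W\Psi)|\le C\lambda t^{3\mu}\le C\lambda q^{3\mu}(1-\rho)^{-6\mu},
 \qquad\rho\ge1/4.
\end{equation}
The right side is square integrable in $\rho$. For $\rho\le1/4$, $t$ is
comparable to $q$. Integration in $\rho$ therefore gives
\begin{equation}\label{rough}
 W|u|_{19}\le C\eps q^{3\mu},\qquad
 W|u-\eps u^0|_{19}\le C\eps^{3/2}q^{3\mu}.
\end{equation}
Since $r\tau\le W$, this bounds the first part of $\cE$ by $C\eps$ on any fixed
bounded time interval. We may thus assume $T\ge T_1$, where $T_1>t_0+2$ will
be chosen independently of $\eps$.
\medskip

\noindent{\bf Step 3: The equations in the new coordinates.}

Take a smooth $\chi(t)$ which vanishes for $t\le t_0+1/2$ and equals $1$ for
$t\ge t_0+1$. Put $\phi^{(\alpha)}=W\chi\Gamma^\alpha u$ for $|\alpha|\le15$,
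extended by zero. Then
\begin{equation}\label{phieq}
 \cL\phi^{(\alpha)}=W^2\chi^2\widetilde\Gamma^\alpha Q(u)+H_\alpha.
\end{equation}
Here $H_\alpha$ is the sum of $W^2\chi\widetilde\Gamma^\alpha R$ and a term of
size $O(\eps)$, together with its derivatives up to third order, supported in
$\{t\le t_0+1\}$. The latter does not contribute to $H_\alpha^\flat$.

Apply at most two rotations to $W^2\widetilde\Gamma^\alpha R$. By \eqref{gain},
each quadratic term is a sum of products of $q^{-1}$, a bounded coefficient,
and two factors $W\Gamma^\beta u$ with $|\beta|\le19$. In the higher order
terms, each further factor comes with $W^{-1}=O(q^{-2})$. By \eqref{coord},
differentiation in $\rho$ does not worsen $W^{-1}$ or the coefficients in
\eqref{gain}. Hence \eqref{drho} and \eqref{rough} imply
\begin{equation}\label{Hest}
 \|H_\alpha(\sigma)\|_\cY\le C\eps e^{-\sigma/2},\qquad
 \|H_\alpha^\flat(\sigma)\|_{H^2}\le C\eps^2e^{-\sigma/2}.
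\end{equation}
\medskip

\noindent{\bf Step 4: The initial value of the profile.}

Let $\phi=(\phi_v,\phi_w)$ and $H$ be the $(v,w)$-components of $\phi^{(0)}$
and $H_0$, so that $\cL\phi=\widehat Q(\phi)+H$. Let $c=(a,b)$ be the profile
of $\phi$. For $\sigma\le\sigma_T$, \eqref{profile} says that
$$
 \Lambda c(\sigma,\omega)=\int_1^{e^\sigma}
 \frac{W^2}{2q}\,(F_v,F_w)\Big|_{(T,(T-q)\omega)}dq.
$$
Fix $\sigma_1>0$ for the moment, and let $T>5e^{\sigma_1}$. By \eqref{rough},
\begin{equation}\label{early}
 \|c(\sigma)\|_{H^3}\le C_{\sigma_1}\eps^2,\qquad 0\le\sigma\le\sigma_1.
\end{equation}
Again by \eqref{rough}, replacing $F$ with
$\eps^2F^{\rm q}(u^0,\pa u^0,\pa^2u^0)$ changes $\Lambda c(\sigma_1)$ by at
most $C_{\sigma_1}\eps^{5/2}$ in $H^2$. As $T\to\infty$ we have
$W^2/(2qT^3)\to1$ uniformly for $1\le q\le e^{\sigma_1}$. From \eqref{rad} and
the decay of $\cF$ we conclude that
\begin{equation}\label{init}
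 \|\eps^{-2}c(\sigma_1)-c_*(0)\|_{H^3}
 \le Ce^{-2\sigma_1}+C_{\sigma_1}\eps^{1/2}+o(1).
\end{equation}
The last term is independent of $\eps$, and tends to zero as $T\to\infty$ for
fixed $\sigma_1$.
\medskip

\noindent{\bf Step 5: Sharp estimates for $v$ and $w$.}

Put $\psi=\phi-Pc$. We claim that, on $[0,\log T]$,
\begin{equation}\label{sharp}
 \|c\|_{L^\infty H^{5/2}}\le C\eps^2,\qquad
 \|\phi\|_{L^\infty\cX}+\|\phi_w\|_{L^2\cX}+\|\psi\|_{L^2\cX}\le C\eps,
\end{equation}
where the Lebesgue norms are taken in $\sigma$. All these functions vanish near
$\sigma=0$. By continuity, it suffices to prove \eqref{sharp} on an interval
$[0,\sigma_2]$ on which
\begin{equation}\label{boot}
 \|c\|_{L^\infty H^{5/2}}\le\eps^{3/2},\qquad
 \|\phi\|_{L^\infty\cX}+\|\phi_w\|_{L^2\cX}\le\eps^{3/4}.
\end{equation}

Every monomial in $\widehat Q$ contains a component of $w$. So \eqref{prod}
and \eqref{boot} give $\|\widehat Q(\phi)\|_{L^2\cY}\le C\eps^{3/2}$. By
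Lemma~\ref{split} and \eqref{Hest},
\begin{equation}\label{psi}
 \|\psi\|_{L^\infty\cX}+\|\psi\|_{L^2\cX}\le C\eps,\qquad
 \|\mathbf 1_{\{\sigma\ge\sigma_1\}}\psi\|_{L^2\cX}
 \le C\eps e^{-\sigma_1/16}+C\eps^{3/2}.
\end{equation}
On $\Sigma=[\sigma_1,\min\{\sigma_2,\sigma_T\}]$, if this is not empty, the
profile equation reads
$$
 2\Lambda\pa_\sigma c=\widehat Q(c+\zeta)+H^\flat,\qquad
 \zeta=\psi^\flat+(Pc)^\flat-c.
$$
By \eqref{rhoT}, $\int_0^{\sigma_T}(1-\rho_T)\,d\sigma\le C$. Hence
\eqref{Pest}, \eqref{Hest}, \eqref{boot} and \eqref{psi} yield
\begin{equation}\label{err}
 \eps^{-1}\|\zeta\|_{L^2(\Sigma;H^2)}+\eps^{-2}\|H^\flat\|_{L^1(\Sigma;H^2)}
 \le Ce^{-\sigma_1/16}+C\eps^{1/2},
\end{equation}
with $C$ independent of $\sigma_1$.

Regard $\eps^{-2}c$, $\eps^{-2}\zeta$ and $\eps^{-4}H^\flat$ as functions of
$s=\eps^2(\sigma-\sigma_1)/2$. They satisfy the equation in Lemma~\ref{stab},
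and the norms of the two perturbations are bounded by the left side of
\eqref{err}. Fix a small $\eta\in(0,\eta_0]$. In \eqref{init} and \eqref{err}
we choose first $\sigma_1$ large, then $T_1$ large, and then $\eps_1$ small, so
that the hypothesis of that lemma holds. We obtain
\begin{equation}\label{close}
 \sup_{\sigma\in\Sigma}\|\eps^{-2}c(\sigma)-c_*(s)\|_{H^{5/2}}\le C\eta,\qquad
 \|b\|_{L^2(\Sigma;H^2)}\le C\eps.
\end{equation}
On $[0,\sigma_1]$ we have \eqref{early}. On $[\sigma_T,\log T]$, which has
length $\log5$, the profile is constant. Consequently
$\|c\|_{L^\infty H^{5/2}}\le C\eps^2$ and $\|b\|_{L^2H^2}\le C\eps$ on
$[0,\sigma_2]$. Together with \eqref{Pest} and \eqref{psi}, this proves
\eqref{sharp}.
\medskip

\noindent{\bf Step 6: Estimates for $z$ and for the derivatives.}

Define
$$
 \mathcal N(\sigma_2)=\max_{|\alpha|\le15,\,i}\ \sup_{0\le\sigma\le\sigma_2}
 e^{-(|\alpha|+d_i)\nu\sigma}\|\phi_i^{(\alpha)}(\sigma)\|_\cX.
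$$
The terms with $|\alpha|+d_i=0$ are at most $C\eps$ by \eqref{sharp}. Suppose
that $n=|\alpha|+d_i\ge1$. It follows from \eqref{terms}, \eqref{phieq},
\eqref{prod} and \eqref{Hest} that
$$
 \|\cL\phi_i^{(\alpha)}(\sigma)\|_\cY
 \le C\bigl(\eps+\mathcal N(\sigma_2)^2\bigr)e^{n\nu\sigma},\qquad
 \sigma\le\sigma_2.
$$
Since $n\nu\ge\nu>0$, integration of \eqref{profile} gives a bound of the same
form for the $H^2$ norm of the profile of $\phi_i^{(\alpha)}$. By
Lemma~\ref{split} and \eqref{Pest}, it holds for $\|\phi_i^{(\alpha)}\|_\cX$
too. Thus $\mathcal N\le C\eps+C\mathcal N^2$. As $\mathcal N$ is continuous
and $\mathcal N(0)=0$, we get $\mathcal N(\log T)\le C\eps$.

Finally, for $t\ge t_0+1$, the embedding $H^2\subset L^\infty$ and
\eqref{coord} give
$$
 r\tau|\Gamma^\alpha u_i|=\rho|\phi_i^{(\alpha)}|
 \le C\|\phi_i^{(\alpha)}\|_\cX\le C\eps q^{(|\alpha|+d_i)\nu}.
$$
This is the required bound for the first part of $\cE(T)$.
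\end{proof}

It remains to prove the estimates in Theorem~\ref{T2}. The bound \eqref{dec}
is contained in \eqref{rough}, and the bound for $\pa u$ is \eqref{energy}. The
other assertions are clear for bounded times. For $T\ge T_1$, \eqref{coord}
gives
$$
 \|u_i(T)\|_{L^2}^2=\int_0^{\log T}\frac{2\rho_T^3}{(1+\rho_T)^2}
 \|\phi_i^{(0)}(\sigma,\rho_T\,\cdot)\|_{L^2(\Sph^3)}^2d\sigma.
$$
The integrand is at most $2\|\phi_i^{(0)}\|_\cX^2$. Hence \eqref{sharp} and
$\phi_v=Pa+\psi_v$ imply \eqref{wL2} and the upper bound in \eqref{vL2}.

For the lower bound, let $N_2\ge1$. By (S), $|a_*|$ is bounded below by a
positive constant for $s\ge s_0$. If $\eta$ was chosen small enough,
\eqref{close} gives $|a|\ge C^{-1}\eps^2$ for
$\sigma_1+2s_0\eps^{-2}\le\sigma\le\sigma_T$. On this interval
$\rho_T\ge1/2$ and $\phi_v^\flat=a+\zeta_v$, so \eqref{err} yields
$$
 \|v(T)\|_{L^2}\ge
 C^{-1}\eps^2\bigl(\sigma_T-\sigma_1-2s_0\eps^{-2}\bigr)_+^{1/2}-C\eps.
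$$
This implies \eqref{vL2}, and Theorem~\ref{T2} is proved.\qed

\section{Proof of the structural results}\label{S4}

We first show that the limit system has a Lyapunov function under (D).

\begin{lem}\label{lyap}
Suppose that $M(v)$ is symmetric, $v\cdot B(w)=w\cdot M(v)w$, and
$M(B(w))\ge0$ for all $v$ and $w$. Let $c=(a,b)$ solve
$$
 \Lambda\pa_sa=B(b),\qquad \Lambda\pa_sb=-M(a)b,
$$
with $c(0)\in H^{5/2}$ and $M(a(0))\ge\kappa I$ on $\Sph^3$ for some
$\kappa>0$. Then $c$ is global and bounded in $H^{5/2}$,
$b\in L^2(0,\infty;H^2)$, and $M(a)\ge\kappa I$ for all $s\ge0$.
\end{lem}

\begin{proof}
The projection onto spherical harmonics of degree $\ell$ has the kernel
$(\ell+1)U_\ell(\omega\cdot\omega')/(2\pi^2)$, where
$\sum_\ell\rho^\ell U_\ell(y)=(1-2\rho y+\rho^2)^{-1}$. Therefore
\begin{equation}\label{kernel}
 \Lambda^{-1}G(\omega)=\frac1{2\pi^2}\int_{\Sph^3}
 \frac{G(\omega')}{|\omega-\omega'|^2}\,d\omega'.
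\end{equation}
It follows that $\pa_sM(a)=\Lambda^{-1}M(B(b))\ge0$, so $M(a)\ge\kappa I$ as
long as $c$ exists.

For $k=1,2$, let
$$
 E_k=\sum_{|I|\le k}\Bigl(\frac14\jb{\Lambda\Omega^Ia,\Omega^Ia}
 +\frac12\jb{\Lambda\Omega^Ib,\Omega^Ib}\Bigr),
$$
where $\Omega^I$ runs over all products of at most $k$ rotations. This is
comparable to $\|c\|_{H^{k+1/2}}^2$. Rotations commute with $\Lambda$, so
$E_k'=\sum_{|I|\le k}\Theta_I$ with
$$
 \Theta_I=\tfrac12\jb{\Omega^Ia,\Omega^IB(b)}-\jb{\Omega^Ib,\Omega^I(M(a)b)}.
$$
For $|I|=0$ we have $\Theta_I=-\frac12\jb{b,M(a)b}$. For $|I|\ge1$, the
expression $\jb{\Omega^Ib,M(\Omega^Ia)b}$ occurs in both terms and cancels. If
$|I|=1$, this leaves exactly $\Theta_I=-\jb{\Omega^Ib,M(a)\Omega^Ib}$. Thus
$$
 E_1'+C^{-1}\|b\|_{H^1}^2\le0,
$$
which bounds $E_1$ and $\int\|b\|_{H^1}^2ds$.

If $|I|=2$, then $\Theta_I$ differs from $-\jb{\Omega^Ib,M(a)\Omega^Ib}$ by the
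terms in which the two rotations fall on different factors. By the Sobolev
embedding $H^1\subset L^6$, these are bounded by
$$
 C\|\nabla b\|_{L^3}\bigl(\|a\|_{H^2}\|\nabla b\|_{L^6}
 +\|\nabla a\|_{L^6}\|b\|_{H^2}\bigr)
 \le C\|a\|_{H^2}\|b\|_{H^1}^{1/2}\|b\|_{H^2}^{3/2}.
$$
Young's inequality and $\|a\|_{H^2}^4\le CE_1E_2$ now give
$$
 E_2'+C^{-1}\|b\|_{H^2}^2\le CE_1\|b\|_{H^1}^2E_2.
$$
The coefficient of $E_2$ has a bounded integral. Hence $E_2$ and
$\int\|b\|_{H^2}^2ds$ remain bounded, and the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $N_2=0$, then $\widehat Q=0$ and (S) is trivial. Let $N_2\ge1$ and
$(f_w,g_w)\not\equiv0$. In \eqref{sign}, take $\Phi(q)=\varphi(q/L)(0,w,0)$
with $0\not\equiv\varphi\in C_0^\infty(\R)$, divide by $L$, and let
$L\to\infty$. This shows that $M(B(w))\ge0$.

By density, \eqref{sign} also holds for $\Phi=\cF(\cdot,\omega)\in H^2(\R)$.
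Thus
$$
 M\bigl(m_v(\omega)\bigr)\ge\kappa_0\Bigl(\int_\R|\cF_w(q,\omega)|^2dq\Bigr)I.
$$
The integral is a continuous non-negative function of $\omega$ which does not
vanish identically. The kernel in \eqref{kernel} is bounded below by a positive
constant, so $M(a_*(0))\ge\kappa I$ on $\Sph^3$ for some $\kappa>0$.
Lemma~\ref{lyap} gives (S), and Theorem~\ref{T2} applies.

If $(f_w,g_w)\equiv0$ and $F_w$ vanishes for $w\equiv0$, we set $w=0$ and apply
the case $N_2=0$ to the equations for $(v,z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Suppose first that $Q(Y_0)=Y_0$ for some $Y_0\ne0$. Then $\varphi Y_0$ solves
the system whenever $\varphi$ solves \eqref{scalar}, and $Y_0/(1-s)$ solves the
ordinary differential equation. Both (i) and (ii) fail.

Assume now that there is no such $Y_0$. The cubic form $\det(Y,Q(Y))$ vanishes
at some $Y_1\ne0$, and then $Q(Y_1)=0$. With $Y_1$ as the first basis vector,
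$$
 Q(v,w)=(k_1vw+k_2w^2,\ k_3vw+\delta w^2).
$$
If $k_3=0$ and $\delta\ne0$, then $\delta w$ solves \eqref{scalar}, and both
(i) and (ii) fail. If $k_3=\delta=0$, the second component is free and the
first equation is linear in $v$. Then (ii) holds, and so does (i) by the case
$N_2=0$ of Theorem~\ref{T1}.

If $k_3\ne0$, we replace $v$ by $v-k_1w/k_3$ and so may assume $k_1=0$. If
moreover $k_2=0$, our assumption forces $\delta=0$. The system is again
triangular, and both statements hold. If $k_2\ne0$, rescaling the components
gives
$$
 Q=(w^2,\ \pm vw+\delta w^2),\qquad\delta\ge0.
$$
A real root $y$ of $\pm y^2+\delta y=1$ would give $Y_0=(y^2,y)$. Hence the
sign is minus and $\delta<2$.

In this last case the ordinary differential equation is
\begin{equation}\label{ode}
 a'=b^2,\qquad b'=b(\delta b-a).
\end{equation}
The line $b=0$ consists of equilibria. Every other orbit stays in one of the
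half-planes $\pm b>0$, and is an arc of an orbit of the linear field
$(b,\delta b-a)$. This field has non-real eigenvalues, so such arcs are
bounded. This proves (ii), and the first equation gives
$\int_0^\infty b^2ds<\infty$.

Let the data be radial. If $(f_w,g_w)\equiv0$, then $\eps u^0$ is a global
solution. Otherwise $m$ is independent of $\omega$, and
$m_v=\int\cF_w^2\,dq>0$. Since $\Lambda1=1$, the limit system reduces to
\eqref{ode}, and $M(a_*)=a_*\ge m_v>0$. Thus (A) and (S) hold, and (i) follows
from Theorem~\ref{T2}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{decay}}

Extend $J$ by zero for $t>T$. By causality this does not affect $\psi$ for
$t\le T$, so we may take all norms over $0\le\rho<1$. By density we may work
with smooth compactly supported sources. The operator $\cL$ commutes with
$\Lambda^{3/2}$ and with translations in $\sigma$. We shall show that
\begin{equation}\label{block}
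 \|\Lambda^{-3/2}\psi(\sigma)\|_\cX\le Ce^{-\sigma/8}\mathcal J,\qquad
 \mathcal J=\Bigl\|\frac J{1-\rho}\Bigr\|_{L^2(d\sigma'd\xi)},
\end{equation}
if $J$ is supported in $0\le\sigma'\le1$ and $\sigma\ge1$. The lemma follows on
cutting the source into the pieces $\sigma-j-1\le\sigma'\le\sigma-j$,
$j=0,1,\dots$, and summing by the Cauchy--Schwarz inequality.

We use the conformal inversion $(\tilde t,\tilde x)=(t,x)/\tau^2$, which maps
the interior of the forward cone onto itself. By \eqref{coord},
$$
 \tilde t+|\tilde x|=\frac1q,\qquad
 \tilde t-|\tilde x|=\frac{(1-\rho)^2}{q(1+\rho)^2},\qquad
 \tilde x=\frac{2\xi}{q(1+\rho)^2}.
$$
The wave operator in the new variables satisfies
$\widetilde\Box(\tau^3\Psi)=\tau^7\Box\Psi$. Hence
$\widetilde\Box\widetilde\Psi=\widetilde J$, where
$$
 \widetilde\Psi=\frac{q(1+\rho)^2}2\,\psi,\qquad
 \widetilde J=\frac{q^3(1+\rho)^5}{4(1-\rho)}\,J.
$$
The source $\widetilde J$ is supported in
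$\{|\tilde x|<\tilde t,\ 1/(2e)\le\tilde t\le1\}$. There
$d\tilde t\,d\tilde x$ is comparable to $(1-\rho)\,d\sigma'd\xi$, and so
\begin{equation}\label{Jt}
 \|\widetilde J\|_{L^2(d\tilde td\tilde x)}
 \le C\|(1-\rho)^{-1/2}J\|_{L^2(d\sigma'd\xi)}.
\end{equation}
The future of each point of the cone lies inside the cone. Thus
$\widetilde\Psi$ is the restriction of the solution on $\R^{1+4}$ which has the
source $\widetilde J$ and vanishes for $\tilde t\ge1$.

Put $G(\tilde x)=\widetilde\Psi(e^{-\sigma}-|\tilde x|,\tilde x)$ for
$\tilde x\in\R^4$. This function tends to zero at infinity, and
$\frac12\|\nabla G\|_{L^2}^2$ is the energy flux through a light cone. The
energy identity gives $\|\nabla G\|_{L^2}\le C\|\widetilde J\|_{L^2}$. We also
have the scale invariant Hardy and trace inequalities
$$
 \bigl\|G/|\tilde x|\bigr\|_{L^2}
 +\sup_{\tilde r>0}\tilde r\,\|G(\tilde r\,\cdot)\|_{H^{1/2}}
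 \le C\|\nabla G\|_{L^2}.
$$
Now $q|\tilde x|$ is an increasing function of $\rho$, comparable to $\rho$.
Its derivative is at most $2$, and is bounded below for $\rho\le1/2$. Changing
variables, and using the trace bound for the undifferentiated terms in
$\rho\ge1/2$, we obtain
\begin{equation}\label{flux}
 \|\Lambda^{-3/2}\psi(\sigma)\|_\cX\le C\|\widetilde J\|_{L^2}.
\end{equation}
This proves \eqref{block} for bounded $\sigma$.

For large $\sigma$, put $\lambda=e^{-\sigma/4}$ and split $J$ into its parts in
$\{1-\rho<\lambda\}$ and $\{1-\rho\ge\lambda\}$. By \eqref{Jt} and
\eqref{flux}, the first part contributes at most
$C\lambda^{1/2}\mathcal J=Ce^{-\sigma/8}\mathcal J$.

The second part is supported at points $(\tilde t',\tilde x')$ with
$\tilde t'-|\tilde x'|\ge\lambda^2/12$, whereas we evaluate the solution where
$\tilde t+|\tilde x|=\lambda^4$ and $|\tilde x|<\tilde t$. For large $\sigma$,
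$$
 \Xi:=(\tilde t'-\tilde t)^2-|\tilde x'-\tilde x|^2\ge C^{-1}\lambda^2.
$$
Strictly inside the light cone, the fundamental solution in four space
dimensions is a constant multiple of $\Xi^{-3/2}$. For this part we therefore
have $|\widetilde\Psi|\le C\lambda^{-3}\mathcal J$ and
$|\pa\widetilde\Psi|\le C\lambda^{-5}\mathcal J$. Since $1/q=\lambda^4$,
$$
 |\psi|+|\nabla_\xi\psi|\le C(\lambda^4\lambda^{-3}+\lambda^8\lambda^{-5})\mathcal J
 \le C\lambda\mathcal J.
$$
This controls $\|\Lambda^{-3/2}\psi\|_\cX$ and completes the proof of
\eqref{block}.\qed

\end{document}
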